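\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\trace}{trace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A Hilbert type theorem for Lagrangian submanifolds]{A Hilbert Type Theorem for Lagrangian Submanifolds of Constant Negative Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Lagrangian Hilbert problem asks whether the complete hyperbolic space $\HH^n$, $n\geq 2$, has a Lagrangian isometric immersion into $\C^n$. We prove, in every dimension, that there is no such immersion whose normal curvatures are bounded away from zero outside a compact set. Nothing is assumed about the growth of the second fundamental form or about its derivatives. The obstruction is global, since horoballs do have immersions of this kind. We also exclude immersions whose least normal curvature is bounded above, under a one-sided regularity condition. The main proof uses the associated family of flat connections, whose transport along a single coordinate line contracts a light cone. The problem without any curvature hypothesis remains open.
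\end{abstract}

\maketitle

\section{Introduction}

The \emph{Lagrangian Hilbert problem} is to decide whether the hyperbolic space $\HH^n$ of curvature $-1$ can be immersed isometrically in $\C^n$ as a Lagrangian submanifold. It is a counterpart of the question that Hilbert \cite{hilbert} answered negatively for the hyperbolic plane in $\R^3$.

The better known extension of Hilbert's question concerns immersions of $\HH^n$ into $\R^{2n-1}$ or, more generally, immersions with flat normal bundle. Moore \cite{moore72} showed that an immersion into $\R^{2n-1}$ gives rise to global coordinates with bounded coordinate fields, and he has announced a proof of non-existence in that codimension \cite{moore25}. For flat normal bundle in arbitrary codimension, Nikolayevsky \cite{nik} excluded complete hyperbolic manifolds that are not simply connected, and Bolotov \cite{bolotov} excluded bounded mean curvature. Dajczer, Onti and Vlachos \cite{dov} proved that the second fundamental form must grow exponentially.

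Brander \cite{brander} studied these questions through their loop group formulation. He found that, among the problems of this type, the Lagrangian problem is the only other one to which Hilbert's theorem could extend. The results above do not cover it, because the normal bundle of a Lagrangian submanifold is isomorphic to the tangent bundle and so is not flat. Local solutions are plentiful, and Masal'tsev \cite{mas} immersed whole horoballs for $n=2,3$. Comparison of volume growth shows, as for flat normal bundle, that a complete solution has unbounded second fundamental form. We know of no earlier obstruction for $\HH^n$ that allows it to be unbounded.

In this article we give such an obstruction. The main difficulty is that the equations are hyperbolic, so a solution may oscillate arbitrarily fast and its derivatives cannot be estimated. We therefore use only the values of the second fundamental form along coordinate lines, and carry the information they contain to the whole manifold by means of the associated family.

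\subsection{Results of this article}
For an immersion with second fundamental form $\alpha$, the \emph{least normal curvature} is the function
$$
\lambda(x)=\min\{\,|\alpha(Y,Y)| \;:\; Y\in T_xM,\ |Y|=1\,\}.
$$
Our main result, Theorem \ref{mainthm}, is that every Lagrangian isometric immersion $\HH^n\to\C^n$ satisfies
$$
\liminf_{x\to\infty}\lambda(x)=0 .
$$
Thus it must have asymptotic, or nearly asymptotic, directions arbitrarily far out. In particular it cannot lie in a uniformly convex hypersurface (Corollary \ref{convexcor}).

Section \ref{formsection} describes the associated family, together with $n+1$ positive functions $v_a$, the \emph{weights}, which are pointwise invariants of $\alpha$. A uniform positive lower bound for $\lambda$ forces either two weights to be bounded below, or one weight to dominate all the others. Section \ref{obstrsection} gives two global obstructions, the first of which rules out the former case. The latter case is the substantial one, and it is treated in Section \ref{mainsection}.

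In Section \ref{boundedsection} we consider the opposite situation, which includes immersions with an asymptotic direction at every point. Theorem \ref{boundedthm} states that $\lambda$ is unbounded, provided that the second derivatives of the weights along the coordinate lines are bounded above. In Section \ref{examplesection} we show that the main theorem fails on horoballs, and extend both theorems to the other complex space forms.

\begin{remark}
These results do not settle the Lagrangian Hilbert problem in full. They leave open immersions for which $\lambda$ comes arbitrarily close to zero and, in addition, either $\lambda$ is unbounded or the regularity condition of Theorem \ref{boundedthm} fails.
\end{remark}

\noindent\textbf{Notation:} All maps are smooth, and $n\geq2$. The indices $a,b$ run from $0$ to $n$. We write $g=\ip{\cdot}{\cdot}$ for the metric of $M=\HH^n$, $d$ for its distance function, and $J$ for the complex structure of $\C^n$.

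\section{The associated family and the characteristic coordinates}\label{formsection}

Let $f:M\to\C^n$ be a Lagrangian isometric immersion. The material of this section is of a familiar kind. For the loop group formulation see \cite{brander}, and for the flat case see \cite{terngwang}. The coordinates below are obtained in the same way as the canonical coordinates of a semisimple Frobenius manifold \cite{dubrovin}. We derive everything that we use.

\subsection{The family of flat connections}
Set $C_XY=-J\alpha(X,Y)$. This is a tangent vector, and $\ip{C_XY}{Z}$ is symmetric in all three arguments. The equations of Codazzi and Gauss are
\begin{equation}\label{gc}
(\nabla_XC)_Y=(\nabla_YC)_X,\qquad [C_X,C_Y]=R(X,Y),
\end{equation}
where $R(X,Y)Z=\ip{X}{Z}Y-\ip{Y}{Z}X$.

Let $\E=\R\e\oplus TM$ be the orthogonal sum of $TM$ and a trivial line bundle with unit section $\e$. Extend $\nabla$ and $C_X$ to $\E$ by $\nabla\e=0$ and $C_X\e=0$. Define symmetric endomorphisms $B_X$ of $\E$ by
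$$
B_X\e=X,\qquad B_XY=\ip{X}{Y}\e\quad (Y\in TM).
$$
For $\nu\in\R$ set
$$
\nabla^\nu=\nabla+\mu B+\nu C,\qquad \mu=\sqrt{1+\nu^2}.
$$
We write sections of $\E$ as $\Psi=u\e+Z$ and $\Psi^*=u^*\e+Z^*$, with $Z$ and $Z^*$ tangent. Besides the positive definite norm $|\Psi|$, we use the Lorentzian product
$$
(\Psi,\Psi^*)=uu^*-\ip{Z}{Z^*}.
$$

\begin{lemma}\label{flatlemma}
\begin{enumerate}
\item Every $\nabla^\nu$ is flat.
\item The endomorphisms $A_X=B_X+C_X$ commute, and $\dd^\nabla A=0$.
\item If $\Psi$ is $\nabla^\nu$-parallel and $\Psi^*$ is $\nabla^{-\nu}$-parallel, then $(\Psi,\Psi^*)$ is constant.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\dd^\nabla B=0$ because $\nabla$ is torsion free, and $\dd^\nabla C=0$ by \eqref{gc}. The definition of $B$ and the symmetry of $C$ give
$$
[B_X,B_Y]=-R(X,Y),\qquad [B_X,C_Y]+[C_X,B_Y]=0 .
$$
Hence $\nabla^\nu$ has curvature $(1-\mu^2+\nu^2)R=0$, and $[A_X,A_Y]=-R(X,Y)+R(X,Y)=0$. The equation $\nabla^\nu\Psi=0$ reads
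\begin{equation}\label{parallel}
\grad u=-\mu Z,\qquad \nabla_XZ=-\mu uX-\nu C_XZ .
\end{equation}
Item (3) follows from this by differentiating $uu^*-\ip{Z}{Z^*}$.
\end{proof}

Since $M$ is simply connected, a parallel section is determined by an arbitrary value at one point, and it depends continuously on this value and on $\nu$. For $\nu=0$, the system \eqref{parallel} says that $\nabla^2u=ug$. Its solutions $u$ are the restrictions of linear functions to the hyperboloid model of $\HH^n$.

\subsection{The weights and the coordinates}
At each point choose an orthonormal basis $\epsilon_0,\dots,\epsilon_n$ of $\E$ with $A_X\epsilon_a=\sigma_a(X)\epsilon_a$ for all $X$, and write $\e=\sum v_a\epsilon_a$. Since $A_X\e=X$, we have
\begin{equation}\label{expand}
X=\sum_a v_a\sigma_a(X)\,\epsilon_a\qquad(X\in TM).
\end{equation}
If $v_a=0$, then $\epsilon_a$ is orthogonal to both $\e$ and $TM$, which is impossible. If $\sigma_a=\sigma_b$ with $a\neq b$, the same contradiction arises from $v_b\epsilon_a-v_a\epsilon_b$. So the common eigenspaces are lines, and they vary smoothly. We label them globally and fix the signs by requiring $v_a>0$. The \emph{weights} $v_a$ satisfy $\sum v_a^2=1$.

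The \emph{characteristic fields} are the tangent vector fields
$$
X_a=v_a\epsilon_a-v_a^2\,\e .
$$
From the definition and \eqref{expand},
\begin{equation}\label{basic}
\sum_aX_a=0,\qquad |X_a|^2=v_a^2(1-v_a^2)\leq\tfrac14,\qquad \sigma_b(X_a)=\delta_{ab}-v_a^2 .
\end{equation}
In particular $A_{X_a}$ has operator norm at most $1$. So do $B_{X_a}$ and $C_{X_a}$, the latter being the compression of $A_{X_a}$ to $TM$.

\begin{lemma}\label{coordlemma}
The forms $\sigma_a$ are closed. There is a diffeomorphism $y=(y_1,\dots,y_n):M\to\R^n$ with
$$
X_j=\frac{\partial}{\partial y_j}\quad(1\leq j\leq n),\qquad X_0=-\sum_{j=1}^n\frac{\partial}{\partial y_j},\qquad g\leq\sum_{j=1}^n\dd y_j^2 .
$$
Moreover
\begin{equation}\label{accel}
\nabla_{X_a}X_a=\frac{X_av_a}{v_a}\,X_a-\sum_{b\neq a}\frac{X_av_b}{v_b}\,X_b .
\end{equation}
\end{lemma}

\begin{proof}
Put $\omega_{ab}=\ip{\nabla\epsilon_a}{\epsilon_b}$. The diagonal and off-diagonal entries of $\dd^\nabla A=0$ are
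$$
\dd\sigma_a=0,\qquad(\sigma_a-\sigma_b)\wedge\omega_{ab}=0 .
$$
Hence $\omega_{ab}=\beta_{ab}(\sigma_b-\sigma_a)$ for $a\neq b$, with $\beta_{ab}=\beta_{ba}$.

By \eqref{basic}, the fields $X_1,\dots,X_n$ are dual to the closed forms $\sigma_j-\sigma_0$, so they commute. They are bounded, hence complete, and so they generate a transitive, locally free action of $\R^n$. The orbit map is a covering, and therefore a diffeomorphism. Let $y$ be its inverse. The map $\sum\xi_jX_j\mapsto\sum\xi_jv_j\epsilon_j$ is inverse to the orthogonal projection onto $TM$, so $|\sum\xi_jX_j|^2\leq\sum\xi_j^2v_j^2\leq\sum\xi_j^2$.

Finally, for $b\neq a$ we have $\nabla_{X_a}\epsilon_b=\beta_{ab}\epsilon_a$, and so $X_av_b=\beta_{ab}v_a$. Also $\nabla_{X_a}\epsilon_a=-\sum_{b\neq a}\beta_{ab}\epsilon_b$. Differentiating the definition of $X_a$ and projecting onto $TM$ gives \eqref{accel}, because the projection of $\epsilon_b$ is $X_b/v_b$.
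\end{proof}

\subsection{Normal curvature in terms of the weights}
For $S\subset\{0,\dots,n\}$ set $p_S=\sum_{a\in S}v_a^2$ and $X_S=\sum_{a\in S}X_a$.

\begin{lemma}\label{normallemma}
\begin{enumerate}
\item For every $S$ we have $|2p_S-1|\geq\lambda\sqrt{p_S(1-p_S)}$.
\item For every tangent vector $Y$ we have $\ip{C_{X_a}Y}{Y}\leq(1-2v_a^2)|Y|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto the span of the $\epsilon_a$ with $a\in S$, and write $p=p_S$. By \eqref{basic}, $A_{X_S}=\Pi-p$ and $X_S=(\Pi-p)\e$. Therefore
$$
A_{X_S}X_S=(\Pi-p)^2\e=(1-2p)X_S+p(1-p)\e .
$$
This gives $C_{X_S}X_S=(1-2p)X_S$ and $|X_S|^2=p(1-p)$, which proves (1).

For (2), we have $\ip{C_{X_a}Y}{Y}=\ip{Y}{\epsilon_a}^2-v_a^2|Y|^2$, and the tangential part of $\epsilon_a$ has squared length $1-v_a^2$.
\end{proof}

\section{Two global obstructions}\label{obstrsection}

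\subsection{Weights of intermediate size}
We use the stability of quasi-geodesics \cite[III.H.1.7]{bh} in the following form. For every $c>0$ there is a $D$ such that any curve $\gamma:\R\to\HH^n$ with
$$
c|t-t'|\leq d(\gamma(t),\gamma(t'))\leq|t-t'|
$$
lies within Hausdorff distance $D$ of a complete geodesic.

\begin{proposition}\label{weightprop}
No weight takes all its values in a compact subinterval of $(0,1)$. In particular, at most one weight has positive infimum.
\end{proposition}

\begin{proof}
Suppose that $c\leq v_a^2\leq1-c$ with $c>0$, and write $\sigma_a=\dd s$. By \eqref{expand} we have $|\dd s|\leq1/v_a\leq c^{-1/2}$, and by \eqref{basic} we have $X_as=1-v_a^2\geq c$. So every integral curve $\gamma$ of $X_a$ satisfies
$$
c^{3/2}|t-t'|\leq d(\gamma(t),\gamma(t'))\leq|t-t'| .
$$
It therefore lies within a fixed distance $D$ of a geodesic. Any two integral curves are parallel lines in the coordinates $y$, so they stay a bounded distance apart in $M$. Hence the geodesic is the same for all of them. All of $\HH^n$ then lies within distance $D$ of one geodesic, which is absurd.
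\end{proof}

\begin{remark}
Since $\trace C_X=\sum\sigma_a(X)$, we find from \eqref{expand} that $|\trace\alpha|^2=\sum v_a^{-2}-(n+1)^2$. So Proposition \ref{weightprop} contains the fact that the mean curvature is unbounded.
\end{remark}

\subsection{Bounded products of parallel sections}
The second obstruction comes from letting the spectral parameter $\nu$ tend to zero. The essential point is that a bound depending on $\nu$ improves to one that does not.

\begin{proposition}\label{pairprop}
There is a $\nu_0>0$, depending on $f$, with the following property. If $0<\nu<\nu_0$, and $\Psi$ and $\Psi^*$ are parallel for $\nabla^\nu$ and $\nabla^{-\nu}$ respectively, with $(\Psi,\Psi^*)\neq0$, then $uu^*$ is unbounded on $M$.
\end{proposition}

\begin{proof}
\textbf{The uniform bound:} Let $\Psi,\Psi^*$ be such a pair, for any $\nu$, and suppose that $Q=uu^*$ is bounded. Rescale $\Psi^*$ so that $(\Psi,\Psi^*)=1$, that is, $\ip{Z}{Z^*}=Q-1$. By \eqref{parallel},
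$$
|\grad Q|^2=\mu^2|u^*Z+uZ^*|^2\geq4\mu^2uu^*\ip{Z}{Z^*}=4\mu^2Q(Q-1).
$$
Suppose that $Q(x)>1$ at some point $x$. Then $|\grad Q|$ has a positive lower bound on the closed set $\{Q\geq Q(x)\}$. The unit speed gradient line from $x$ stays in this set, and it exists for all positive time because $M$ is complete. Along it $Q\to\infty$, a contradiction. Following $-\grad Q$ excludes $Q(x)<0$ in the same way. Thus $0\leq Q\leq1$.

Fix a point $o\in M$. Undoing the normalization, we obtain
\begin{equation}\label{uniform}
|uu^*|\leq|(\Psi,\Psi^*)|\leq|\Psi(o)|\,|\Psi^*(o)|\qquad\text{on }M .
\end{equation}

\textbf{The limit:} If the proposition is false, there are pairs with bounded product for a sequence $\nu_k\to0$. Normalize them by $|\Psi_k(o)|=|\Psi_k^*(o)|=1$. A subsequence converges locally uniformly to a pair of non-zero $\nabla^0$-parallel sections. Their components $u$ and $u^*$ are non-zero linear functions on the hyperboloid, and $|uu^*|\leq1$ by \eqref{uniform}.

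Now choose a future null vector on which neither linear function vanishes. Along a geodesic ray tending to the corresponding ideal point, both $|u|$ and $|u^*|$ tend to infinity. This is a contradiction.
\end{proof}

\section{The case of normal curvature bounded below}\label{mainsection}

\subsection{A dominant weight}
In this subsection we assume that there are a compact set $K\subset M$ and a constant $c>0$ with
\begin{equation}\label{dominant}
v_0^2\geq\tfrac12+c\qquad\text{on }M\setminus K .
\end{equation}
By Lemma \ref{normallemma}, this implies
\begin{equation}\label{definite}
\ip{C_{X_0}Y}{Y}\leq-2c|Y|^2\qquad\text{on }M\setminus K .
\end{equation}
We will construct, for every $\nu>0$, a pair of sections of the kind that Proposition \ref{pairprop} forbids.

By a \emph{ray} we mean an integral curve $\gamma:[0,\infty)\to M\setminus K$ of $X_0$. By Lemma \ref{coordlemma}, every integral curve of $X_0$ eventually becomes a ray. For $0<\theta\leq1$ consider the cones
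$$
\mathcal{K}_\theta=\{u\e+Z \;:\; |Z|\leq\theta u\}\subset\E .
$$
The next lemma is an instance of the invariant cone method. We use Birkhoff's theorem \cite{birkhoff}: a linear isomorphism that maps $\mathcal{K}_1$ into $\mathcal{K}_\theta$, with $\theta<1$, contracts Hilbert's projective metric on $\mathcal{K}_1$ by a factor less than $1$ depending only on $\theta$.

\begin{lemma}\label{conelemma}
Let $\nu>0$. There is a $\theta<1$ such that the following hold for every ray $\gamma$.
\begin{enumerate}
\item Up to a positive factor, there is exactly one non-zero $\nabla^\nu$-parallel section $\Psi_\gamma$ that lies in $\mathcal{K}_1$ along all of $\gamma$. It lies in $\mathcal{K}_\theta$ along $\gamma$.
\item If $\Phi$ is $\nabla^\nu$-parallel and is not a multiple of $\Psi_\gamma$, then $|\Phi|/|\Psi_\gamma|\to\infty$ along $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Item 1:} Let $\Psi\neq0$ be parallel. Along $\gamma$, equations \eqref{parallel} and \eqref{definite} give
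$$
\frac{\dd}{\dd t}(\Psi,\Psi)=2\nu\ip{C_{X_0}Z}{Z}\leq0 .
$$
Suppose that $\Psi\in\mathcal{K}_1$ at time $t_1$. Then $(\Psi,\Psi)\geq0$ on $[0,t_1]$, so $u$ cannot vanish there. Hence $\Psi\in\mathcal{K}_1$ on all of $[0,t_1]$.

On this interval the function $w=|Z|^2/u^2$ takes values in $[0,1]$. Using $|X_0|\leq\frac12$, we find
$$
w'=-2\mu\frac{\ip{Z}{X_0}}{u}(1-w)-2\nu\frac{\ip{C_{X_0}Z}{Z}}{u^2}\geq-\mu(1-w)+4c\nu w .
$$
Set $m=\mu+4c\nu$ and $w_*=\mu/m<1$. Integrating backwards from $t_1$ gives $w(t_1-\tau)\leq w_*+(1-w_*)e^{-m\tau}$. So parallel transport backwards along $\gamma$, for time at least $1$, maps $\mathcal{K}_1$ into $\mathcal{K}_\theta$, where
$$
\theta^2=w_*+(1-w_*)e^{-m}<1 .
$$
Transport the cones $\mathcal{K}_1$ at the points $\gamma(k)$, $k=1,2,\dots$, back to $\gamma(0)$. They form a nested sequence of closed cones, whose projective diameters tend to zero by Birkhoff's theorem. Their intersection is a single half-line, which proves (1).

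\textbf{Item 2:} Write $\Psi_\gamma=u\e+Z$, so that $u\leq|\Psi_\gamma|\leq\sqrt2\,u$ along $\gamma$. If the claim fails, there are a constant $N>0$ and times $t_k\to\infty$ at which $|\Phi|\leq Nu$. Put $\tau=(1-\theta)/(2N)$. Then $\Psi_\gamma+\tau\Phi$ lies in $\mathcal{K}_1$ at each $t_k$, and therefore along all of $\gamma$. By (1) it is a multiple of $\Psi_\gamma$, and so is $\Phi$.
\end{proof}

The section $\Psi_\gamma$ was obtained from the data along a single curve. The global coordinates now show that it does not depend on the curve.

\begin{proposition}\label{dominantprop}
The inequality \eqref{dominant} cannot hold.
\end{proposition}

\begin{proof}
Fix $\nu>0$. The operators $B_{X_a}$ and $C_{X_a}$ have norm at most $1$, and $\nabla$ is a metric connection. Consequently $\nabla^{\pm\nu}$-parallel transport along a straight segment in the coordinates $y$ changes norms by a bounded factor, with a bound depending only on $n$, $\nu$ and the Euclidean length of the segment.

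\textbf{Independence of the ray:} Let $\gamma_1$ and $\gamma_2$ be rays. The difference $y(\gamma_1(t))-y(\gamma_2(t))$ is constant. So the norms of any non-zero parallel section at $\gamma_1(t)$ and at $\gamma_2(t)$ have a ratio that is bounded above and below, uniformly in $t$.

Suppose that $\Psi_{\gamma_1}$ and $\Psi_{\gamma_2}$ are linearly independent. By Lemma \ref{conelemma}(2), the quotient $|\Psi_{\gamma_1}|/|\Psi_{\gamma_2}|$ tends to $0$ along $\gamma_1$ and to $\infty$ along $\gamma_2$. This contradicts the preceding bound. Hence there is a single non-zero $\nabla^\nu$-parallel section $\Psi$ such that $|Z|\leq\theta|u|$ at every point whose forward $X_0$-orbit avoids $K$.

The same argument applies to $\nabla^{-\nu}$ and the field $-X_0$, since the term $\nu C_{X_0}$ is then unchanged. It gives a non-zero $\nabla^{-\nu}$-parallel section $\Psi^*$ such that $|Z^*|\leq\theta|u^*|$ at every point whose backward orbit avoids $K$.

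\textbf{Boundedness:} Let $G$ be the set of points whose whole $X_0$-orbit avoids $K$. On $G$,
$$
|(\Psi,\Psi^*)|\geq(1-\theta^2)|uu^*|\geq\tfrac12(1-\theta^2)|\Psi|\,|\Psi^*|>0 .
$$
The left-hand side is constant, by Lemma \ref{flatlemma}. So $|\Psi|\,|\Psi^*|$ is bounded on $G$.

The function $y_1-y_2$ is constant on the orbits of $X_0$ and bounded on $K$. It follows that $G$ is not empty, and that every point of $M$ is joined to $G$ by a segment of bounded Euclidean length in the $y_1$-direction. Therefore $|\Psi|\,|\Psi^*|$ is bounded on $M$, and so is $uu^*$. We also have $(\Psi,\Psi^*)\neq0$. Since $\nu>0$ was arbitrary, this contradicts Proposition \ref{pairprop}.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{mainthm}
Let $n\geq2$. There is no Lagrangian isometric immersion $\HH^n\to\C^n$ such that, for some $\kappa>0$,
$$
|\alpha(Y,Y)|\geq\kappa|Y|^2
$$
for all vectors $Y$ tangent at points outside a compact set.
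\end{theorem}

\begin{proof}
Suppose that $\lambda\geq\kappa$ outside a closed ball $K$. We have $4p(1-p)=1-(2p-1)^2$, so Lemma \ref{normallemma}(1) gives, for every subset $S$,
$$
\Bigl|p_S-\frac12\Bigr|\geq c:=\frac{\kappa}{2\sqrt{4+\kappa^2}}\qquad\text{on }M\setminus K .
$$
Since $M\setminus K$ is connected, each function $p_S-\frac12$ has constant sign there. Choose a minimal set $S$ for which this sign is positive. It is not empty. For $a\in S$, minimality gives
$$
v_a^2=p_S-p_{S\setminus\{a\}}\geq2c\qquad\text{on }M\setminus K,
$$
and so $\inf_Mv_a>0$. By Proposition \ref{weightprop}, the set $S$ has only one element, which we may label $0$. Then \eqref{dominant} holds, contrary to Proposition \ref{dominantprop}.
\end{proof}

\begin{corollary}\label{convexcor}
No Lagrangian isometric immersion of $\HH^n$ takes its values in a real hypersurface of $\C^n$ whose principal curvatures are all at least $\kappa>0$.
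\end{corollary}

\begin{proof}
The component of $\alpha(Y,Y)$ normal to the hypersurface would have length at least $\kappa|Y|^2$.
\end{proof}

\section{The case of least normal curvature bounded above}\label{boundedsection}

Here we use the maximum principle in place of the associated family. The final count is modelled on the Denjoy--Carleman--Ahlfors bound for the number of tracts of an entire function.

\begin{theorem}\label{boundedthm}
Let $f:\HH^n\to\C^n$ be a Lagrangian isometric immersion. Suppose that there is a constant $L>0$ with $X_aX_av_b\leq L$ for all $a$ and $b$. Then $\lambda$ is unbounded.
\end{theorem}

\begin{proof}
Suppose that $\lambda$ is bounded. At each point, let $a$ be an index of largest weight, and put $p=v_a^2\geq1/(n+1)$. If $p>\frac12$, then Lemma \ref{normallemma}(2) and the symmetry of $C$ give $\lambda|X_a|\geq2p-1$. Hence $p$ is bounded away from $1$, and
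$$
|X_a|^2=p(1-p)\geq\kappa
$$
for a constant $\kappa>0$.

\textbf{A differential inequality:} The function $v_b$ is positive along complete integral curves of $X_a$. Taylor's formula therefore gives $|X_av_b|\leq\sqrt{2Lv_b}$. Choose $0<\eta<(n+1)^{-1/2}$ with $n\sqrt{2L\eta}\leq\kappa/4$. In \eqref{accel}, let $W$ be the sum of the terms with $v_b\leq\eta$, and let $V$ be the sum of the remaining terms. Since $|X_b|\leq v_b$, we have $|W|\leq\kappa/4$. The field $V$ is a combination of the $X_b$ with coefficients of absolute value at most $\sqrt{2L/\eta}$. Define
$$
\mathcal{L}h=X_aX_ah-Vh .
$$
We only use this operator pointwise, so the continuity of its coefficients plays no role.

Let $r$ be the signed distance to a hyperplane of $\HH^n$, and put $u=\sinh r$. Then $\nabla^2u=ug$ and $|\grad u|=\sqrt{1+u^2}$. Where $u\geq1$, it follows that
$$
\mathcal{L}u=|X_a|^2u+Wu\geq\tfrac12\kappa u .
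$$
On the other hand, let $\Theta=\exp\bigl(\varepsilon\sqrt{1+|y|^2}\bigr)$. The $X_b$ are constant fields in the coordinates $y$. So $\mathcal{L}\Theta\leq\frac12\kappa\Theta$ for some $\varepsilon>0$ depending only on $n$, $L$ and $\kappa$.

\textbf{Growth in every half-space:} For large $\rho$, let $N$ be the maximum of $(u-1)/\Theta$ on the ball $\{|y|\leq\rho\}$. It is at least a positive constant $N_0$ independent of $\rho$. Suppose it is attained at an interior point. Then $h=u-1-N\Theta$ has a local maximum there, equal to $0$, and
$$
0\geq\mathcal{L}h\geq\tfrac12\kappa(u-N\Theta)=\tfrac12\kappa ,
$$
which is impossible. So there is a point with $|y|=\rho$ at which $u\geq N_0e^{\varepsilon\rho}$. At this point $r\geq\varepsilon\rho-O(1)$ as $\rho\to\infty$.

\textbf{The count:} Apply this to $k$ pairwise disjoint half-spaces of $\HH^n$. For large $\rho$, we obtain $k$ points on the sphere $\{|y|=\rho\}$ whose mutual hyperbolic distances are at least $\varepsilon\rho$. By Lemma \ref{coordlemma}, their mutual Euclidean distances are also at least $\varepsilon\rho$. Comparing Euclidean volumes gives $k\leq(1+2/\varepsilon)^n$. But $\HH^n$ contains arbitrarily many pairwise disjoint half-spaces.
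\end{proof}

\section{Horoballs and other complex space forms}\label{examplesection}

\begin{example}
The hypothesis of Theorem \ref{mainthm} can be met on a horoball in every dimension, and hence on balls of any radius. The immersion is a complex extensor in the sense of Chen \cite{chen}; compare \cite{mas} for $n=2,3$.

On the hyperplane $\{z\in\R^n:\sum z_j=0\}$, the map
$$
\iota(z)=n^{-1/2}\bigl(e^{i\sqrt n\,z_1},\dots,e^{i\sqrt n\,z_n}\bigr)
$$
is a Legendrian isometric immersion into $S^{2n-1}$. For $t<0$, choose $\varphi$ with $\varphi'(t)=\sqrt{e^{-2t}-1}$, and set
$$
f(t,z)=e^{t+i\varphi(t)}\,\iota(z).
$$
Then $f$ is Lagrangian, and it induces the horoball metric $\dd t^2+e^{2t}|\dd z|^2$. The operator $C_{\partial_t}$ has eigenvalue $\varphi'$ on the $z$-directions and eigenvalue $\varphi'-1/\varphi'$ on $\partial_t$. Thus $\lambda\geq\varphi'-1/\varphi'>2$ on the horoball $\{t\leq-1\}$, and $\lambda\to\infty$ as $t\to-\infty$.
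\end{example}

\begin{remark}
The proofs use only the symmetry of $C$ and the equations \eqref{gc}. Consider a Lagrangian isometric immersion of $\HH^n$ into a complex space form of holomorphic sectional curvature $4\tilde c$, with $\tilde c>-1$. The Gauss equation becomes $[C_X,C_Y]=(1+\tilde c)R(X,Y)$, so the tensor $(1+\tilde c)^{-1/2}C$ satisfies \eqref{gc}. With the weights defined from this tensor, Theorems \ref{mainthm} and \ref{boundedthm} therefore hold for these targets too, and in particular for complex projective space.
\end{remark}

\end{document}
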